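# A short proof for the separating common tangents of two polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen gave an algorithm that finds a separating common tangent of two simple polygons, or reports that none exists, in linear time and constant workspace. We give a short, self-contained proof for the unchanged algorithm. The slope of the candidate line only increases, so the corner farthest on its wrong side only moves forward. The algorithm stops at the first wrong corner it meets, so it never passes that corner. The same argument proves Abrahamsen's theorem on outer common tangents.

## 1. The theorem and previous work

Let $P_0$ and $P_1$ be simple polygons, regarded as closed regions, which may intersect. Polygon $P_k$ is given as a read-only array of corners $p_k[0],\dots,p_k[n_k-1]$ in counterclockwise order. Array indices are read modulo $n_k$, but index variables are ordinary integers. As in [1], the polygons share no corner and no three corners are collinear.

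A *separating common tangent* is a line that touches both polygons and has them in opposite closed half-planes.

The algorithm keeps two indices $s_0,s_1$. The *current line* passes through $p_0[s_0]$ and $p_1[s_1]$. Call a corner of $P_k$ **bad** if it lies strictly to the left of the directed line from $p_{1-k}[s_{1-k}]$ to $p_k[s_k]$. If neither polygon has a bad corner, the current line is a separating common tangent. Here is Algorithm 1 of [1].

```
1  s_0 ← 0;  t_0 ← 1;  s_1 ← 0;  t_1 ← 1;  u ← 0
2  while t_0 < 3n_0 or t_1 < 3n_1:
3      if p_u[t_u] is bad:
4          if t_u ≥ 2n_u: return NULL
5          s_u ← t_u;  t_{1-u} ← s_{1-u} + 1        (an "update")
6      t_u ← t_u + 1;  u ← 1 - u
7  return (s_0, s_1)
```

**Theorem 1 (Abrahamsen [1]).** *If $P_0$ and $P_1$ have a separating common tangent, the algorithm returns a pair $(s_0,s_1)$ defining one, with each $P_k$ in the closed half-plane to the right of the directed line from $p_{1-k}[s_{1-k}]$ to $p_k[s_k]$. Otherwise it returns NULL. It runs in linear time and uses constant workspace.*

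### Previous proofs

The difficulty is to show that line 4 never returns NULL when a tangent exists. I know of two earlier proofs.

Abrahamsen [1] follows the point where the current line leaves the convex hull of $P_k$. He lets $c_k$ index the first hull corner from that point on, and proves $s_k\le c_k\le r_k$, where $r_k$ indexes the true point of tangency. The proof has cases according to which index is updated, whether $s_k$ and $c_k$ give the same corner, and where $r_k$ lies. It then examines how the new line can enter and leave two auxiliary polygons. Standard facts on the order of hull corners and the existence of tangents are assumed.

Abrahamsen and Walczak [2] compute all common tangents of two disjoint polygons, including outer tangents when the hulls overlap. They obtain the separating case within this more general analysis, whose crucial lemma takes a section of its own. They note that the need for more than one traversal makes their analysis "significantly more involved" than that of a related algorithm of Pilz (see [3]), which is given a separating line.

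The survey [4] describes the algorithm of [1] as "stunningly simple" but says that it "requires a subtle analysis".

### What is new

The contribution is the proof. We bound $s_k$ by the index of **the corner farthest on the bad side of the current line**. Unlike $c_k$, this corner depends only on the slope of the line. Its forward motion is therefore a fact about a single polygon, independent of the algorithm, and the induction takes a few lines.

No exit points, comparison with the true tangent, or geometric case analysis remain. No lemma of [1] or [2] is assumed. Our only tool is the Jordan curve theorem for polygons.

The idea of bounding $s_k$ by a moving hull corner, the observation that the line always turns the same way, and the method of counting iterations come from [1]. Following the extreme corner as a direction turns is the rotating-calipers idea of Shamos and Toussaint [5].

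## 2. The extreme corner moves forward

The following lemma is a form of the familiar fact that a simple polygon visits its hull corners in order. That fact is assumed in [1]; we prove what we need. Recall that the interior of a simple polygon is connected and lies on the same side of every directed edge. *Counterclockwise* means that this is the left side.

**Lemma.** *Let $P$ be a counterclockwise simple polygon with $n$ corners $p[i]=(x_i,y_i)$. There is a nondecreasing function $e:\mathbb R\to\{0,\dots,2n-1\}$ such that $p[e(\sigma)]$ maximizes $y-\sigma x$ over $P$ for every $\sigma$.*

*Proof.* Let $p[m]$ be a rightmost corner, with $0\le m<n$. For each $\sigma$, let $e(\sigma)$ be the index in $\{m,\dots,m+n-1\}$ of any maximizing corner.

Suppose that $\sigma<\sigma'$ but $i=e(\sigma')$ is less than $j=e(\sigma)$. Maximality gives
$$\sigma(x_j-x_i)\le y_j-y_i\le\sigma'(x_j-x_i).$$
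Since $p[i]\ne p[j]$, this forces $x_i<x_j$. In particular $i\neq m$, so $m<i<j<m+n$.

By maximality, no point of $P$ lies vertically above $p[i]$ or $p[j]$. Close the path $p[i],p[i+1],\dots,p[j]$ by going straight up to a height above all of $P$, then left, then straight down to $p[i]$. The three new segments meet $P$ only at $p[i]$ and $p[j]$, so the closed curve bounds a simple polygon $Q$. Its top edge runs from right to left, so $Q$ is counterclockwise.

The interiors of $P$ and $Q$ overlap, since both lie to the left of the common edge $p[i]p[i+1]$. The interior of $P$ is connected and avoids the boundary of $Q$. Hence $P\subseteq Q$. The corner $p[m]$ is not on the boundary of $Q$, so it is interior to $Q$. This is impossible, because $Q$ lies in the half-plane $x\le x_m$. ∎

## 3. Proof of Theorem 1

Whenever line 2 is reached, the following holds for both $k$:
$$\text{no corner }p_k[j]\text{ with }s_k\le j<t_k\text{ is bad.}\tag{1}$$
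Indeed, at the start and after each iteration with an update, we have $t_k=s_k+1$ for both $k$, and $p_k[s_k]$ is on the current line. Any other completed iteration keeps the line and adds one corner that was just found not to be bad.

### A returned pair is correct

Line 4 ensures that $s_k<2n_k$ throughout. At line 7 we have $t_k\ge3n_k$, so (1) covers every corner. The returned pair is therefore as claimed. In particular, if there is no separating common tangent, the only possible output is NULL.

### If a tangent exists, NULL is not returned

A separating common tangent contains one corner of each polygon and, by general position, no other corner. Turn it slightly about the midpoint of these two corners, so that each falls on the side of its own polygon. The resulting line strictly separates the polygons. Rotations and translations do not affect the algorithm, so we may assume
$$P_0\subset\{x>0\},\qquad P_1\subset\{x<0\}.$$

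The current line is then never vertical. Let $\sigma$ be its slope. The bad corners of $P_0$ are those strictly above it, and the bad corners of $P_1$ are those strictly below it. An update replaces the right defining point by one above the line, or the left defining point by one below it. Therefore
$$\text{every update increases }\sigma.\tag{2}$$

Apply the Lemma to $P_0$, and to $P_1$ rotated by a half-turn. This gives nondecreasing functions $e_k:\mathbb R\to\{0,\dots,2n_k-1\}$ such that $p_0[e_0(\sigma)]$ maximizes $y-\sigma x$ over $P_0$ and $p_1[e_1(\sigma)]$ minimizes it over $P_1$. Thus
$$\text{if }P_k\text{ has a bad corner, then }p_k[e_k(\sigma)]\text{ is bad.}\tag{3}$$

We claim that throughout the run
$$s_k\le e_k(\sigma)\qquad(k=0,1).\tag{4}$$
This holds initially, since $s_k=0$. Suppose it holds when line 3 finds a bad corner of $P_u$. By (3), the corner with index $e_u(\sigma)\ge s_u$ is bad. So (1) gives
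$$t_u\le e_u(\sigma)<2n_u.$$
Hence line 4 does not return NULL. After the assignment $s_u\gets t_u$, both inequalities (4) hold for the old slope. They hold for the new slope as well, by (2) and the monotonicity of $e_0$ and $e_1$. This proves (4) and shows that NULL is never returned.

### Time and workspace

Now let the input be arbitrary again. At the start and after each iteration with an update, $t_k=s_k+1$ for both $k$. The two scans alternate. So if the next update comes $L$ iterations later, it increases $s_0+s_1$ by $\lceil L/2\rceil$.

Since $s_k<2n_k$, there are finitely many updates. Let $s_0,s_1$ denote the final values. At most $2(s_0+s_1)$ iterations occur up to and including the last update, if there is one. At most $2\max_k(3n_k-s_k)$ iterations remain. The total is at most
$$2(s_0+s_1)+2(3n_0-s_0)+2(3n_1-s_1)=6(n_0+n_1).$$

Each iteration takes constant time. The algorithm stores one bit and four indices of magnitude $O(n_0+n_1)$. ∎

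**Remarks.**

1. The other separating tangent is found by reflecting the plane and reading both arrays backwards.
2. The proof shows that a pair is returned exactly when some line strictly separates the polygons. So the algorithm decides whether their convex hulls are disjoint.
3. The proof in [1] states a count of $5(n_0+n_1)$ iterations, which overlooks that the scans keep alternating after one has reached its limit. If $(0,0)$ is already the answer, the loop runs at least $6n_0-3$ times, however small $n_1$ is. So the constant 6 cannot be lowered.

## 4. Outer tangents by the same argument

This section is not needed for Theorem 1. Let $P_0$ be counterclockwise and $P_1$ clockwise. Algorithm 2 of [1] is the algorithm above with three changes:

- A corner of either polygon is *bad* if it is strictly left of the directed line from $p_0[s_0]$ to $p_1[s_1]$.
- Line 4 is deleted.
- The limits $3n_k$ in line 2 become $2n_k$.

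**Theorem 2 (Abrahamsen [1]).** *If the convex hulls are disjoint, this algorithm returns a pair for which no corner is bad, and which thus defines an outer common tangent. It runs in linear time and uses constant workspace.*

*Proof.* Rotate and translate so that $P_0\subset\{x<0\}$ and $P_1\subset\{x>0\}$. Write the current line as $y=\sigma x+h$. A corner is bad exactly when it is strictly above this line, that is, when
$$\frac{y-h}{|x|}>\sigma\operatorname{sgn}x.$$
The right-hand side is constant on each polygon. An update pivots the line about a point on one side of the $y$-axis and raises it on the other side, so it increases $h$.

On each side of the $y$-axis, the map $(x,y)\mapsto(X,Y)=(1/|x|,\,y/|x|)$ is projective and injective, and sends segments to segments. Its Jacobian determinant $-1/x^3$ is positive on $P_0$ and negative on $P_1$. Both images are therefore counterclockwise simple polygons. Applied to them, the Lemma gives nondecreasing functions $e_k$ with $0\le e_k<2n_k$ such that $p_k[e_k(h)]$ maximizes $Y-hX=(y-h)/|x|$ over $P_k$.

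So (1) holds as before, and (2) and (3) hold with $h$ in place of $\sigma$. The same induction gives $s_k\le e_k(h)<2n_k$ throughout. The same count, with limits $2n_k$, bounds the number of iterations by $4(n_0+n_1)$, and the workspace is unchanged.

At termination, $s_k\le e_k(h)<2n_k\le t_k$. By (1), $p_k[e_k(h)]$ is not bad. By (3), no corner is bad. ∎

As I recall, [2] also uses a projective transformation to relate the two kinds of tangent, and I claim no novelty for that device. The further result of [2], on outer tangents when the hulls overlap, is not reproved here.
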